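\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\nA}{\mathsf{A}}
\newcommand{\nC}{\mathsf{C}}
\newcommand{\nG}{\mathsf{G}}
\newcommand{\nU}{\mathsf{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\title{The complexity of folding RNA by genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimal RNA structure of genus at most $g$ can be found in polynomial time for each fixed $g$. We settle whether the problem is fixed-parameter tractable: it is W[1]-complete, and under the Exponential Time Hypothesis it has no $f(g)\,n^{o(g/\log g)}$ algorithm. This holds over four letters, for base pair maximization as well as for general pairing and stacking energies. The proof shows that the faces of a diagram can impose arbitrary flow equations on the offsets of its helices. For recursions without subtraction we obtain the tight, unconditional bound $n^{\Theta(g)}$. The genus $g$ coefficient of a moment of two Gaussian matrices is also shown to be hard to approximate.
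\end{abstract}

\section{Introduction}

\subsection{Pseudoknots, their genus and their prediction}

Consider a word $s$ of length $n$ in the letters $\nA,\nC,\nG,\nU$. A \emph{structure} on $s$ is a set of disjoint arcs joining complementary letters, and to fold $s$ is to find a structure of best score. If arcs may not cross, this takes cubic time \cite{Nuss,ZS}. If crossings, or \emph{pseudoknots}, are unrestricted, maximizing the number of arcs is a matching problem \cite{Tab}, while models with stacking energies are NP-hard \cite{Aku,LP,SBP}.

The \emph{genus} of a structure, recalled in sect.~\ref{s:faces}, interpolates between these two cases \cite{OZ,BVOZ}. It is small in natural molecules, between 2 and 6 for about 1500 bases \cite{BO}, and several folding programs rely on it. TT2NE and McGenus bound or penalize the genus, and search exhaustively or by Monte Carlo \cite{BO,BMO}. Reidys et al.\ \cite{Reidys} introduced the $\gamma$-\emph{structures}, whose irreducible components have genus at most $\gamma$, and gave an $O(n^6)$ algorithm for $\gamma=1$. Recursions for any prescribed finite family of pseudoknot types can be generated automatically \cite{March}. Each fixed genus is thus tractable, but with an exponent that increases with the genus.

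Can the increase be avoided, by an algorithm of running time $f(g)\,n^{O(1)}$? To our knowledge this question has remained open. NP-hardness results do not answer it, since they let the genus grow with the input; this includes Heuer's theorem on the least genus of a complete pairing \cite{Heuer}. Moreover the closely related problem of cutting two strings into $k$ common blocks does have an $f(k)\,n^{O(1)}$ algorithm \cite{BK}.

We show that the answer is negative unless $\mathrm{FPT}=\mathrm{W[1]}$, both for the total genus and for $\gamma$-structures. This is Theorem~\ref{t:hard}. Theorem~\ref{t:upper} gives a converse reduction and an approximation scheme, and Theorem~\ref{t:mono} proves, with no hypothesis, that recursions without subtraction need an exponent linear in $g$.

We rely on a classical consequence of Euler's relation. Once short and parallel arcs are removed, a diagram of genus $g$ has $O(g)$ arcs left, and it is recovered by ``dressing'' them. The reduced objects are the schemes of Chapuy, Marcus and Schaeffer \cite{CMS} and the shadows of \cite{Reidys}; for set partitions, the reduction is due to Cori and Hetyei \cite{CH} and the dressing to Zuber \cite{Zuber}. This technique normally yields enumerations and algorithms. Here we also use it to force a prescribed scheme, whose arcs remain free to slide subject to one linear equation per face.

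\subsection{The genus expansion of matrix moments}

The same diagrams occur in random matrix theory. Let $Z_1,Z_2$ be independent $d\times d$ matrices with independent centered complex Gaussian entries of variance $1/d$. Read the letters $\nA,\nU,\nG,\nC$ of a word $w$ as $Z_1,Z_1^*,Z_2,Z_2^*$. Wick's formula gives
\begin{equation}\label{e:wick}
\mathbb{E}\,\frac1d\operatorname{tr} w=\sum_{g\ge0}c_g(w)\,d^{-2g},
\end{equation}
where $c_g(w)$ counts the diagrams of genus $g$ that pair all letters of $w$ by arcs $\nA\nU$ and $\nG\nC$; see for instance \cite{DP}. Theorem~\ref{t:gin} shows that even a very rough evaluation of $c_g(w)$ is hard.

\subsection{Scores and constraint problems}\label{s:model}

A \emph{model} allows the pairs $\nA\nU$, $\nG\nC$, and possibly $\nG\nU$, in either order. It requires $j-i>\theta$ for each arc $\{i,j\}$ with $i<j$, where $\theta\ge0$ is a fixed integer. Each arc earns $\alpha(s_i,s_j)$, and each \emph{stack}, that is, each pair of arcs $\{i,j\},\{i+1,j-1\}$, earns in addition $\beta(s_i,s_j;s_{i+1},s_{j-1})$. The weights are fixed nonnegative integers, and the \emph{score} is the total earned. The gain per arc in a long homogeneous helix is $\lambda_{ab}=\alpha(a,b)+\beta(a,b;a,b)$, which we set to $0$ for a forbidden pair. We assume only that
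\begin{equation}\label{e:model}
\lambda_{ab}=\lambda_{ba},\qquad \lambda_{\nA\nU}>0,\qquad \lambda_{\nG\nC}>0,\qquad \lambda_{\nG\nU}\le\lambda_{\nG\nC}.
\end{equation}
For example, $\alpha=1$, $\beta=0$ counts base pairs, and $\alpha=0$, $\beta=1$ counts stacks. For a fixed model, the problem \textsc{Genus Folding} asks, given $s$ and integers $g\ge1$ and $r$, whether $s$ has a structure of genus at most $g$ and score at least $r$. The parameter is $g$.

We refer to \cite{Cygan} for the class W[1] and the Exponential Time Hypothesis (ETH). The letter $f$ in a running time denotes any computable function. A \emph{binary constraint problem} consists of a graph $\cH$ with $m$ edges, a domain $\{0,\dots,N-1\}$ with $N\ge2$, and a relation $\cR_e$ for each edge $e=uv$. A solution assigns a value $a_u$ to each vertex so that $(a_u,a_v)\in\cR_e$ for all $e$. We use the following known result, whose second part is due to Marx \cite{Marx}; see \cite{KMPS} for this formulation.

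\begin{proposition}\label{p:marx}
Deciding whether a binary constraint problem on a cubic graph has a solution is W[1]-hard with parameter $m$. Under ETH it cannot be done in time $f(m)\,N^{o(m/\log m)}$.
\end{proposition}

\section{Diagrams and their genus}

This section collects the elementary properties of faces used in the sequel.

\subsection{Faces of a diagram}\label{s:faces}

A \emph{diagram} on $[n]=\{1,\dots,n\}$ is a set $M$ of disjoint two-element subsets, its arcs. Let $\mu$ exchange the ends of each arc and fix the unpaired positions, and let $\sigma=(1,2,\dots,n)$. The \emph{faces} of $M$ are the cycles of $\phi=\sigma\circ\mu$. Each position thus lies in exactly one face, and each face is cyclically ordered. The genus is defined by
\begin{equation}\label{e:genus}
2g(M)=|M|+1-\#\{\text{faces}\}.
\end{equation}
It depends only on the \emph{shape} of $M$, the diagram obtained by erasing the unpaired positions.

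Let $D\subseteq M$. We call a face of $D$ \emph{open} if some arc of $M\setminus D$ has exactly one end in it.

\begin{lemma}\label{l:open}
\textup{(a)} We have $g(D)\le g(M)$, and at most $2(g(M)-g(D))$ faces of $D$ are open.

\textup{(b)} If no face is open, and within each face the arcs of $M\setminus D$ do not cross for the cyclic order of that face, then $g(M)=g(D)$.
\end{lemma}

\begin{proof}
Adding an arc $\{i,j\}$ replaces $\phi$ by $\phi\circ(i\,j)$. If $i$ and $j$ lie in different faces, these merge and the genus increases by one. If they lie in one face $(i,a_1,\dots,a_t,j,b_1,\dots,b_u)$, it splits into $(j,a_1,\dots,a_t)$ and $(i,b_1,\dots,b_u)$, and the genus is unchanged. This gives monotonicity, and (b) by induction.

Now regard the arcs of $M\setminus D$ as edges of a graph on the faces of $D$, and add first the arcs of a spanning forest. Each of them merges two faces, so there are at most $g(M)-g(D)$ of them. Every open face is incident to one.
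\end{proof}

\subsection{Glossary}\label{s:gloss}

An arc is \emph{short} if no paired position lies between its ends. Two arcs $\{a,a'\}$, $\{b,b'\}$ with $a<b<b'<a'$ are \emph{parallel} if no paired position lies between $a$ and $b$, or between $b'$ and $a'$. Removing a short arc, or one of two parallel arcs, preserves the genus, since the two freed positions then lie in one face.

The \emph{components} of a diagram are the connected components of the crossing relation on its arcs. A $\gamma$-structure is a structure whose components have genus at most $\gamma$. By Lemma~\ref{l:open}, every structure of genus at most $\gamma$ is a $\gamma$-structure, and so is every subset of a $\gamma$-structure.

The \emph{degree} of a face is its number of paired positions. By (\ref{e:genus}),
\begin{equation}\label{e:euler}
\sum_F(\deg F-2)=4g-2 .
\end{equation}
Let $b$ be a paired position, and $a$ the paired position preceding it in the cyclic order of $[n]$. Then $\phi$ leads from $\mu(a)$ through $a+1,\dots$ to $b$. Hence the face of $b$ has degree 1 exactly when $\mu(a)=b$, and if it has degree 2, its paired positions are $b$ and $\mu(a)$.

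Suppose that the positions carry a word with equally many $\nA$'s and $\nU$'s. The \emph{charge} of a set of positions is its number of $\nA$'s minus its number of $\nU$'s, and the set is \emph{neutral} if its charge is zero. The \emph{height} $h(i)$ is the charge of $[i]$, so that $h(0)=h(n)=0$. Since $\phi$ permutes a face $F$ and $\phi(i)-1\equiv\mu(i) \pmod n$,
\begin{equation}\label{e:charge}
\operatorname{charge}(F)=\sum_{i\in F}\big(h(i)-h(i-1)\big)=\sum_{i\in F}\big(h(i)-h(\mu(i))\big).
\end{equation}

The letters $\nA,\nG$ are the \emph{purines}. Each allowed pair contains exactly one. A diagram on a word is \emph{saturated} if its arcs are of types $\nA\nU$, $\nG\nC$ or $\nG\nU$ and every purine is paired.

The \emph{dilation} $s^{(L)}$ is obtained by repeating each letter of $s$ $L$ times. A diagram on $s$ is dilated by replacing each arc with $L$ stacked arcs, which preserves its genus. In the other direction we have the following.

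\begin{lemma}\label{l:konig}
Let $M$ be a diagram on $s^{(L)}$ in which each arc contains exactly one purine. Then $M$ is a disjoint union of $L$ layers, each of which projects to a diagram on $s$ of the same shape. If $M$ pairs all positions, so does each projection.
\end{lemma}

\begin{proof}
The projection of $M$ is a bipartite multigraph of maximum degree at most $L$. By K\H{o}nig's edge colouring theorem it is a disjoint union of $L$ matchings, which are perfect if it is $L$-regular.
\end{proof}

\subsection{The diagram of a permutation}

With a permutation $\pi$ of $[K]$ we associate the diagram $D_\pi$ on $[2K]$ whose $i$-th arc has left end $i$ and right end $i^*=2K+1-\pi(i)$. The genus of $\pi$ is that of $D_\pi$. Put $\pi(0)=0$ and $\pi(K+1)=K+1$, and define a permutation $\rho$ of the set of \emph{gaps} $\{0,\dots,K\}$ by
\begin{equation}\label{e:rho}
\pi(\rho(i)+1)=\pi(i)+1 .
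\end{equation}

\begin{lemma}\label{l:rho}
The faces of $D_\pi$ correspond to the cycles $c$ of $\rho$. The face of $c$ consists of the right ends $i^*$ with $i\in c$, $i>0$, and the left ends $i+1$ with $i\in c$, $i<K$. The map $\pi\mapsto\rho$ is a bijection onto the permutations for which $\tau:i\mapsto\rho(i)+1 \bmod (K+1)$ is a single cycle.
\end{lemma}

\begin{proof}
If $\rho(i)<K$, then by (\ref{e:rho}) $\phi$ sends $\rho(i)+1$ to $i^*$ when $i>0$, and to $1$ when $i=0$. If $\rho(i)=K$, the position $\rho(i)+1$ is itself $i^*$. As $\phi(i^*)=i+1$, in each case $\phi$ leads from $\rho(i)+1$ to $i+1$, which gives the faces.

Relation (\ref{e:rho}) says that $\pi$ conjugates $\tau$ to the rotation by one. So $\tau$ is a single cycle and $\pi(\tau^t(0))=t$ for $0\le t\le K$. Conversely this formula defines $\pi$ whenever $\tau$ is a single cycle.
\end{proof}

\noindent\textbf{Example.} For $\pi=321$ we find $\rho=(0,2)(1,3)$, hence two faces and genus 1.

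\subsection{Reducing and dressing}\label{s:dress}

A \emph{scheme} is a diagram $D$ on $[2k]$, $k\ge1$, with no unpaired position. To \emph{dress} it, choose cuts $0=c_0\le c_1\le\dots\le c_{2k}=n$, put $I_a=(c_{a-1},c_a]$, and for each arc $\{a,b\}$ of $D$ choose a non-crossing diagram on $I_a\cup I_b$, called a \emph{piece}. The dressing is the union of the pieces. We need the reduction of \cite{CMS,Reidys,CH,Zuber} in the following form.

\begin{proposition}\label{p:dress}
A dressing of $D$ has genus at most $g(D)$. Conversely, for $g\ge1$, every diagram $M$ of genus at most $g$ is a dressing of a scheme of genus at most $g$ with at most $6g$ arcs, in such a way that parallel arcs belong to the same piece.
\end{proposition}

\begin{proof}
In a dressing, the arcs lying within one interval can be removed as short arcs, innermost first. The other arcs of a piece are then successively parallel, and we keep at most one. What remains has the shape of a subset of $D$.

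For the converse we use induction on $|M|$. If $|M|\le1$, take $k=1$. Otherwise there are three cases.

(i) There are parallel arcs $\{a,a'\}$, $\{b,b'\}$ with $a<b<b'<a'$. Decompose $M\setminus\{\{b,b'\}\}$. Move the cuts between $a$ and $b$ to just after $b$, and those between $b'$ and $a'$ to just before $b'$. Only unpaired positions change interval. Put $\{b,b'\}$ in the piece of $\{a,a'\}$, which remains non-crossing. Any other arc parallel to $\{b,b'\}$ was parallel to $\{a,a'\}$ in the smaller diagram, so it lies in this piece too.

(ii) There are no parallel arcs, but there is a short arc. Remove it, decompose, move the cuts between its ends to just after its right end, and restore it.

(iii) Neither occurs. Take for $D$ the shape of $M$, with one paired position in each interval. A face of degree 1 or 2 not containing the first paired position would give a short arc or two parallel arcs. So all faces but one have degree at least 3, and (\ref{e:genus}) gives $2k\ge3(k-2g)$, that is, $k\le 6g$.
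\end{proof}

\section{From constraints to folding \dots}

We fix a binary constraint problem on a cubic graph $\cH$ with $m$ edges. We translate it successively into a flow problem, a permutation and a word.

\subsection{Constraints as a flow}\label{s:flow}

The incidence graph of $\cH$ is bipartite of maximum degree 3. By K\H{o}nig's theorem, we may colour each incidence with $\chi(u,e)\in\{0,1,2\}$ so that incidences sharing a vertex or an edge have different colours. Let $\Gamma$ be the directed graph on $\{o\}\cup V(\cH)\cup E(\cH)$ with the following edges and lists of allowed values, where $a,b$ range over the domain:
\[
\begin{array}{lll}
o\to u, & u\in V(\cH): & a\,(1+N+N^2);\\[2pt]
u\to e, & u\in e: & a\,N^{\chi(u,e)};\\[2pt]
o\to e, & e=uv: & -a\,N^{\chi(u,e)}-b\,N^{\chi(v,e)}\quad\text{with }(a,b)\in\cR_e .
\end{array}
\]
A \emph{flow} is a choice of one value from each list such that inflow equals outflow at every vertex. By uniqueness of expansions in base $N$, conservation at $u$ says that its four edges use the same $a=a_u$. Conservation at $e=uv$ then requires $(a_u,a_v)\in\cR_e$ and determines the value on $o\to e$. Conservation at $o$ follows from the other equations. Thus flows are in bijection with solutions.

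The graph $\Gamma$ has no directed cycle. It has $k=11m/3$ edges $e_1,\dots,e_k$, and all listed values are less than $N^3$ in absolute value.

\subsection{The flow equations as faces}\label{s:perm}

Let $K=4k+2$. For $1\le j\le k$, call $4j-3$ the \emph{tail gap} and $4j-2$ the \emph{head gap} of $e_j$, and call $(4j-1,4j)$ a \emph{spare pair}. The remaining gaps are $0$, $K-1$ and $K$. Let $\rho_0$ be a permutation of the gaps with the following cycles:
\begin{itemize}
\item for each vertex of $\Gamma$, one cycle formed, in any order, by the tail gaps of its outgoing edges and the head gaps of its incoming edges;
\item the cycle $K-1\mapsto K\mapsto0\mapsto K-1$;
\item a fixed point for each spare gap.
\end{itemize}
The permutation $\tau_0:i\mapsto\rho_0(i)+1 \bmod (K+1)$ acts by
\[
4j-1\mapsto4j\mapsto4j+1\quad(1\le j\le k),\qquad K-1\mapsto0\mapsto K\mapsto1 .
\]
So a cycle of $\tau_0$ either contains a spare pair or consists of head gaps only. The second case is impossible. Indeed, if $\tau_0$ sends the head gap of $e_j$ to that of $e_{j'}$, then the head of $e_j$ is the tail of $e_{j'}$, and we would obtain a directed cycle in $\Gamma$.

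Choose a spare pair $(a_t,b_t)$ in the $t$-th cycle of $\tau_0$, and put
\[
\rho=\rho_0\circ(b_1\,a_2)(b_2\,a_3)\cdots .
\]
These disjoint transpositions join the cycles of $\tau_0$ into one. By Lemma~\ref{l:rho}, $\rho$ comes from a permutation $\pi$ of $[K]$. For the rest of this section,
\begin{equation}\label{e:g}
g=g(D_\pi)\le K/2\le8m .
\end{equation}
We have $g\ge1$, because $\pi(K)=1$ and so $D_\pi$ has a crossing.

Give the arc $4j-2$ of $D_\pi$ the list $S_{4j-2}$ of the edge $e_j$, for $1\le j\le k$, and give every other arc $i$ the list $S_i=\{0\}$. For $z_i\in S_i$, and with $z_0=z_{K+1}=0$, consider the equations
\begin{equation}\label{e:cons}
\sum_{i\in c}(z_i-z_{i+1})=0\qquad\text{for every cycle $c$ of $\rho$.}
\end{equation}
The head gap of $e_j$ contributes $z_{4j-2}$, its tail gap contributes $-z_{4j-2}$, and all other gaps contribute zero. The cycles attached to the vertices of $\Gamma$ are the same in $\rho$ as in $\rho_0$. Hence \emph{the solutions of (\ref{e:cons}) are exactly the flows of $\Gamma$.}

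\subsection{Dressing the permutation with letters}\label{s:word}

Set
\[
T=6K+2,\qquad R=4K^2T,\qquad \Delta=2R(N^3+1),\qquad \ell=2(K+1)\Delta .
\]
For $i\in[K]$ and $z\in S_i$, define the \emph{marker} $i$ and the \emph{site} $(i,z)$ to be the arithmetic progressions
\[
p_{i,t}=i\Delta+t(K+i),\qquad q_{i,z,t}=(K+1+\pi(i))\Delta+zR+t(K+i),\qquad 0\le t<T .
\]
Let $P$ be the union of the markers and $Q$ that of the sites. Then $P\subset[1,\ell/2)$ and $Q\subset(\ell/2,\ell]$. The markers occur in the order of $i$, and the sites in the lexicographic order of $(\pi(i),z)$.

Sites start at distinct multiples of $R$ and have span less than $2KT$, so points of different sites are more than $2K$ apart. Furthermore, no integer in $(K,2K]$ divides another. It follows that
\begin{equation}\label{e:ident}
\text{two points of $Q$ at distance $K+i$, $i\in[K]$, lie in one site $(i,z)$.}
\end{equation}

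We now define the word
\begin{equation}\label{e:word}
s=X_1\cdots X_\ell\,Y_\ell\cdots Y_1,\qquad
X_p=\begin{cases}\nG\nA&p\in P\\ \nA&p\notin P\end{cases}\qquad
Y_q=\begin{cases}\nU\nC&q\in Q\\ \nU&q\notin Q.\end{cases}
\end{equation}
Its length is $n_0=O(m^4N^3)$. We write $\nG_p,\nA_p$ for the letters of $X_p$, and $\nU_q,\nC_q$ for those of $Y_q$. The letter $\nG_p$ has height $p-1$ and $\nC_q$ has height $q-1$. Call $q-p$ the \emph{offset} of the arc $\nG_p\nC_q$. By (\ref{e:charge}), in a diagram made of such arcs, each arc adds its offset to the charge of the face containing its $\nC$, and subtracts it from that of the face containing its $\nG$.

A \emph{transversal} is a diagram of $K$ arcs, the $i$-th of which joins a $\nG$ of marker $i$ to a $\nC$ of some site $(i,z_i)$. It has shape $D_\pi$, hence genus $g$. Its offsets are
\[
v_i=(K+1)\Delta+(\pi(i)-i)\Delta+z_iR+\eta_i,\qquad |\eta_i|<2KT .
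\]
We call it \emph{initial} if it uses the points $p_{i,0}$ and $q_{i,z_i,0}$, in which case all $\eta_i$ vanish.

By Lemma~\ref{l:rho}, the face of a cycle $c$ has charge $\sum_{i\in c}(v_i-v_{i+1})$, where $v_0=v_{K+1}=0$. The first term of $v_i$ contributes zero, because the gaps $0$ and $K$ lie in the same cycle. The second contributes zero, because (\ref{e:rho}) gives $\sum_{i\in c}\pi(i+1)=\sum_{i\in c}\pi(i)+|c|$. Thus
\begin{equation}\label{e:trans}
\operatorname{charge}(c)=R\sum_{i\in c}(z_i-z_{i+1})+\eta,\qquad|\eta|<2K\cdot2KT=R,
\end{equation}
and $\eta=0$ for an initial transversal. In particular, if all faces of a transversal are neutral, then $z$ solves (\ref{e:cons}).

\begin{proposition}\label{p:main}
The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] The constraint problem has a solution.
\item[\textup{(ii)}] Some permutation $\omega$ of $[\ell]$ of genus at most $g$ satisfies $\omega(P)\subseteq Q$.
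\item[\textup{(iii)}] The word $s$ has a saturated diagram of genus at most $g$.
\item[\textup{(iv)}] The word $s$ has a saturated diagram whose components have genus at most $g$.
\end{enumerate}
When they hold, $\omega$ can be chosen of genus exactly $g$.
\end{proposition}

\begin{proof}
In a saturated diagram the $\ell$ letters $\nA$ use all the $\ell$ letters $\nU$, so every $\nG$ is paired with a $\nC$.

\smallskip
(i)$\Rightarrow$(ii). Take the initial transversal of a solution $z$ of (\ref{e:cons}). Its faces are neutral by (\ref{e:trans}). For each $i$, add successively the arcs $\nG\nC$ from $p_{i,t}$ to $q_{i,z_i,t}$, for $t=1,\dots,T-1$. Each is parallel to the previous one and has the same offset, so it splits a neutral face of degree 2 off a neutral face. The genus remains $g$, and all faces remain neutral.

For each arc $\nG_p\nC_q$, the letters $\nU_q,\nC_q,\nA_p$ now follow one another along a face. Pair $\nU_q$ with $\nA_p$. Each face still has equally many free $\nA$'s and $\nU$'s. As long as it has any, pair an $\nA$ and a $\nU$ that are neighbours among these free letters in the cyclic order of the face. By Lemma~\ref{l:open}(b) the genus is still $g$.

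Finally remove each arc $\nG_p\nC_q$, which is parallel to $\nA_p\nU_q$. What remains is a diagram of arcs $\nA_p\nU_{\omega(p)}$, of shape $D_\omega$ and genus $g$, with $\omega(P)\subseteq Q$.

\smallskip
(ii)$\Rightarrow$(iii). Take the arcs $\nA_p\nU_{\omega(p)}$, and add the parallel arcs $\nG_p\nC_{\omega(p)}$ for $p\in P$.

\smallskip
(iii)$\Rightarrow$(i). Let $M$ be saturated of genus at most $g$. Let $E$ be its set of arcs $\nG\nC$, and $g'=g(E)$. All the $\nG$'s precede all the $\nC$'s, so $E$ has at most two faces of degree 1. By (\ref{e:euler}), its faces satisfy
\[
\sum_{\deg F\ge3}\deg F\le3\sum_{\deg F\ge3}(\deg F-2)\le12g' .
\]
A face of $E$ that is not open is neutral, since $M$ pairs its $\nA$'s with its $\nU$'s. By Lemma~\ref{l:open}(a), the non-neutral faces of degree 2 contain at most $4(g-g')$ paired positions of $E$. These two kinds of faces together therefore contain at most $12g\le6K$ letters $\nG$.

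Fix $i$, and consider the $6K+1$ letters $\nG$ at the points $p_{i,t}$, $1\le t<T$. For each of them the preceding paired position of $E$ is the $\nG$ at $p_{i,t-1}$, so none lies in a face of degree 1. Hence one of them lies in a neutral face of degree 2. The other paired position of that face is the partner of the preceding $\nG$, so neutrality says that these two arcs have the same offset. Their $\nC$'s thus correspond to points of $Q$ at distance $K+i$. By (\ref{e:ident}) they lie in a site $(i,z_i)$.

Choosing one such arc for each $i$, we obtain a transversal $D\subseteq M$. It has genus $g$, so by Lemma~\ref{l:open}(a) none of its faces is open. They are then all neutral, and $z$ solves (\ref{e:cons}).

\smallskip
(iii)$\Rightarrow$(iv) follows from Lemma~\ref{l:open}(a).

\smallskip
(iv)$\Rightarrow$(iii). Every arc joins the $X$ part of $s$ to the $Y$ part, so two arcs that do not cross are nested. An arc cannot be nested between two arcs that cross each other. It follows that the components are totally ordered by nesting.

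Let $M_0$ be the outermost component containing an arc $\nG_p\nC_q$. Together with the components outside it, it covers an initial segment of the $X$ part and the letters $\nU_{q-1},\dots,\nU_1$. Since $q>\ell/2$, this segment contains at least $\ell/2$ letters $\nA$, and hence every $\nG$. So the other components consist of arcs $\nA\nU$.

Those outside $M_0$ pair $\nA_1,\dots,\nA_a$ with $\nU_1,\dots,\nU_a$, and those inside pair $\nA_b,\dots,\nA_\ell$ with $\nU_b,\dots,\nU_\ell$, for some $a$ and $b$. Replace them all by the arcs $\nA_p\nU_p$. The new diagram is saturated, and has genus $g(M_0)\le g$ by Lemma~\ref{l:open}(b).
\end{proof}

\subsection{Hardness in every model}

For base pair maximization with $\theta=0$, Proposition~\ref{p:main} is already the desired reduction. For a general model we pass to the dilation $s^{(L)}$, with $L>\theta$. Give each $\nA$ the price $\lambda_{\nA\nU}$ and each $\nG$ the price $\lambda_{\nG\nC}$. Let $\Lambda=O(n_0)$ be the total price of $s$, and let $\beta_{\max}$ be the largest stacking weight.

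Suppose that the constraint problem has a solution. Dilate a saturated diagram of genus at most $g$, and remove the $\theta$ innermost copies of each arc. This gives a structure of genus at most $g$ with
\begin{equation}\label{e:yes}
\text{score}\ \ge\ (L-\theta-1)\Lambda .
\end{equation}

Suppose that it has no solution, and let $M$ be any structure on $s^{(L)}$ whose components have genus at most $g$. By Proposition~\ref{p:main}, none of the $L$ layers of Lemma~\ref{l:konig} projects to a saturated diagram. So $M$ leaves at least $L$ purines unpaired, each of price at least 1. Assign each stack $\{i,j\},\{i+1,j-1\}$ to its outer arc. At most $n_0$ stacks have different letters at $i,i+1$ or at $j-1,j$, since each change of letter belongs to at most one stack. Apart from these stacks, (\ref{e:model}) shows that each arc earns at most the price of its purine. Hence
\begin{equation}\label{e:no}
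\text{score}\ \le\ L\Lambda-L+n_0\beta_{\max} .
\end{equation}

The gap between (\ref{e:yes}) and (\ref{e:no}) is $L-O(n_0)$. It is positive for some $L=O(n_0)$. For fixed $\varepsilon>0$, it exceeds $2(n_0L)^{1-\varepsilon}$ when $L$ is a sufficiently large fixed power of $n_0$. The whole construction takes polynomial time, and $g\le8m$. With Proposition~\ref{p:marx}, we have proved our main result.

\begin{theorem}\label{t:hard}
In every model satisfying (\ref{e:model}), \textsc{Genus Folding} is W[1]-hard, and under ETH it cannot be solved in time $f(g)\,n^{o(g/\log g)}$. Both conclusions also hold for estimating the best score within an additive error $n^{1-\varepsilon}$, for any fixed $\varepsilon>0$. All of this remains true for $\gamma$-structures, with parameter $\gamma$.
\end{theorem}

\noindent\textbf{Remark.} The structure in (\ref{e:yes}) has at most $n_0$ helices, that is, maximal runs of stacked arcs. So the theorem is unaffected if one subtracts from the score a nonnegative penalty bounded by a polynomial in the number of helices and in $\log n$: one takes for $L$ a larger power of $n_0$. This covers initiation costs for helices, logarithmic loop costs, and a penalty proportional to the genus as in \cite{BO,BMO}.

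\subsection{Applications}

\subsubsection{Block interchanges}

A \emph{block interchange} swaps two disjoint factors of a string. Christie \cite{Christie} showed that a permutation of $[\ell]$ needs exactly $(\ell+1-c)/2$ of them, where $c$ is the number of cycles of the associated $\rho$. By Lemma~\ref{l:rho} this is its genus. Encode $P$ by its indicator string $x$, and $Q$ by a pattern $y$ with wildcards on $Q$ and zeros elsewhere. By Proposition~\ref{p:main}(ii), it is W[1]-hard to decide whether at most $g$ block interchanges can make $x$ match $y$, and the ETH bound of Theorem~\ref{t:hard} applies.

\subsubsection{Moments of two Gaussian matrices}

We return to (\ref{e:wick}), where all letters must be paired. Let $\ell'=L\ell$, and let $P',Q'\subseteq[\ell']$ be obtained from $P,Q$ by replacing each point with $L$ consecutive points. Define
\[
w=X'_1\cdots X'_{\ell'}\,Y'_{\ell'}\cdots Y'_1,\qquad
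X'_p=\begin{cases}\nG\nC\nA&p\in P'\\ \nA&p\notin P'\end{cases}\qquad
Y'_q=\begin{cases}\nU\nG\nC&q\in Q'\\ \nU&q\notin Q',\end{cases}
\]
a word of length $n\le6L\ell$.

In a diagram counted by $c_g(w)$, the arcs $\nA_p\nU_{\omega(p)}$ form a subdiagram $D$ of shape $D_\omega$. Call the letters $\nG,\nC$ of $X'_p$ and of $Y'_{\omega(p)}$ the \emph{satellites} of $\nA_p$. They come immediately before and after $\nA_p$ in its face of $D$. If $p\in P'$ and $\omega(p)\in Q'$, they read $\nG\nC\nG\nC$ and can be paired among themselves in two ways, both non-crossing. Otherwise they can be paired among themselves in one way. Let $\kappa(\omega)$ be the number of indices $p$ of the first kind.

If the constraint problem has a solution, dilate the permutation of genus exactly $g$ given by Proposition~\ref{p:main}. Lemma~\ref{l:open}(b) yields
\begin{equation}\label{e:ginyes}
c_g(w)\ge2^{L|P|}.
\end{equation}

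Suppose that it has none. Applying Lemma~\ref{l:konig} to $\nA^\ell\nU^\ell$, and Proposition~\ref{p:main}(ii) to each layer, we get $\kappa(\omega)\le L(|P|-1)$ for every $\omega$ of genus at most $g$. We count the diagrams in three steps.

First, there are at most $n^{4g}$ choices of $\omega$. Indeed, by Lemma~\ref{l:rho} it is determined by a permutation of $\ell'+1$ gaps with at least $\ell'+1-2g$ cycles, which is a product of at most $2g$ transpositions.

Next, let $g'=g(D)$. A face of $D$ containing the partner of $\nA_p$, $p<\ell'$, also contains $\nA_{p+1}$. So at least $\ell'-2g'$ of the $\ell'+1-2g'$ faces contain an $\nA$, and at most $4g'$ letters $\nA$ share their face with another. At most $2(g-g')$ further ones lie in open faces. All other $\nA$'s have their satellites paired among themselves. Hence at most $8g$ arcs join satellites of different $\nA$'s, and there are at most $n^{16g}$ choices for this set of arcs.

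Finally, the remaining arcs can be chosen in at most $2^{\kappa(\omega)}$ ways. Altogether
\begin{equation}\label{e:ginno}
c_g(w)\le n^{20g}\,2^{L|P|-L}.
\end{equation}
Since $g\le\ell$, taking for $L$ a large fixed power of $\ell$ makes the ratio of the bounds (\ref{e:ginyes}) and (\ref{e:ginno}) greater than $2^{2n^{1-\varepsilon}}$. We conclude as follows.

\begin{theorem}\label{t:gin}
Fix $\varepsilon>0$. Given $g$ and a word $w$ of length $n$, it is W[1]-hard, with parameter $g$, to approximate $c_g(w)$ within a factor $2^{n^{1-\varepsilon}}$. Under ETH this cannot be done in time $f(g)\,n^{o(g/\log g)}$.
\end{theorem}

\section{\dots\ and back}

\subsection{Folding as a constraint problem}

Let $s$ and $g\ge1$ now be arbitrary. For disjoint intervals $I,J$, let $B(I,J)$ be the best score of a non-crossing structure on $I\cup J$. The usual recursion \cite{Nuss,ZS} computes it in time $O(n^3)$. By Proposition~\ref{p:dress}, the best score in genus at most $g$ is
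\begin{equation}\label{e:opt}
\max_D\ \max_{c_1\le\dots\le c_{2k-1}}\ \sum_{\{a,b\}\in D}B(I_a,I_b),
\end{equation}
where $D$ runs over the $g^{O(g)}$ schemes of genus at most $g$ with $k\le6g$ arcs. Indeed, a dressing scores at least the sum of the scores of its pieces, with equality when each stack lies within one piece.

For a fixed $D$, introduce one variable for each arc. Its value records the four cuts bounding the two intervals of the arc, and the partial sum of (\ref{e:opt}) up to that arc. There are $O(n^5)$ values. At most $2k-1$ binary constraints say that neighbouring intervals share their cut, and $k-1$ more check the partial sums. The remaining conditions, including that the total is at least $r$, involve single variables. A binary constraint problem with at most $6g$ variables reduces to finding a clique of size $6g$, and the choice of $D$ is handled by a disjoint union of graphs. So \textsc{Genus Folding} lies in W[1].

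Formula (\ref{e:opt}) also gives an approximation. Round each cut $c_1,\dots,c_{2k-1}$ down to a multiple of an integer $\delta$. At most $12g(\delta-1)$ positions change interval, and deleting their arcs costs at most $C=\alpha_{\max}+2\beta_{\max}$ each, where $\alpha_{\max}$ is the largest arc weight. For $\delta=\lceil\varepsilon n/(12gC)\rceil$ the loss is at most $\varepsilon n$, and each cut has only $O(g/\varepsilon)$ possible values. We collect these observations.

\begin{theorem}\label{t:upper}
In every model, \textsc{Genus Folding} is W[1]-complete. It reduces, in time $g^{O(g)}n^{O(1)}$, to $g^{O(g)}$ binary constraint problems with at most $18g$ binary constraints and domains of size $O(n^5)$. For $0<\varepsilon<1/2$, a structure of genus at most $g$ whose score is within $\varepsilon n$ of the best can be found in time $(g/\varepsilon)^{O(g)}n^3$.
\end{theorem}

Together with (\ref{e:g}), this shows that folding in genus $g$ and solving $\Theta(g)$ binary constraints require the same exponent, up to constant factors.

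\subsection{Recursions without subtraction}

The recursions used for partition functions only add and multiply. For them the order of the exponent can be determined. Attach a variable $x_{ij}$ to each pair $i<j$ in $[n]$. Consider circuits made of these variables, nonnegative constants, and binary gates $+$ and $\times$. We say that such a circuit \emph{generates genus $g$} if the monomials of its output are exactly the products $\prod_{\{i,j\}\in M}x_{ij}$ with $g(M)\le g$. Their positive coefficients are arbitrary, so ambiguous recursions are included.

Replacing maxima by sums and sums by products in (\ref{e:opt}) gives such a circuit with $f(g)\,n^{12g}$ gates. For a lower bound, we extract from any such circuit one that lists the assignments of a constraint problem. We then apply the decomposition argument of Jerrum and Snir \cite{JS}, which Komarath, Pandey and Rahul \cite{KPR} used for the polynomials of graph patterns.

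There is a constant $h_0>0$ such that, for every even $\nu\ge6$, some cubic graph on $\nu$ vertices has at least $h_0|V'|$ edges leaving each set $V'$ of at most $\nu/2$ vertices; see \cite{KMPS}. For $g$ large, let $\cH$ be such a graph whose number $m$ of edges is the largest multiple of 3 with $8m\le g$. Let every relation $\cR_e$ be complete. Sections~\ref{s:flow}--\ref{s:word} give a word $s$ and a permutation $\pi$, whose genus we now call $g_1\le g$. We choose $N$ of order $n^{1/3}$, with a constant depending on $g$, so that $n_0+4g\le n$.

Place $s$ at the start of $[n]$. After it, place $g-g_1$ successive groups of four positions, each carrying two crossing arcs. Each group adds one to the genus. Set all variables to zero except those of these extra arcs, of the arcs $\nA\nU$, and of the arcs of initial transversals. Then keep only the terms of highest degree, by discarding at each addition gate an input that is zero or has smaller degree than the other. The circuit does not grow.

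The remaining monomials are the diagrams of genus at most $g$ that contain the extra arcs, contain an initial transversal, and pair all the $\nA$'s. By Lemma~\ref{l:open}, an initial transversal extends to such a diagram exactly when its faces are neutral. By (\ref{e:trans}) this means that it represents a flow. Flows exist here, so these diagrams do give the highest degree.

Finally, substitute a new variable $y_{e,a,b}$ for the arc that gives the edge $o\to e$ of $\Gamma$ the value associated with $(a,b)$, and substitute 1 for all other arcs. The monomials of the output are now exactly
\begin{equation}\label{e:assign}
\prod_{e=uv}y_{e,a_u,a_v},\qquad a\in\{0,\dots,N-1\}^{V(\cH)} .
\end{equation}

For each assignment $a$, fix a derivation of its monomial in the circuit. Descend from the output, following the factor of larger degree at each product, until the degree is at most $2m/3$. This selects a gate and a factorization $\xi\zeta$ of the monomial, where $\xi$ is produced at that gate and $m/3<\deg\xi\le2m/3$. Let $E_1$ and $E_2$ be the sets of edges occurring in $\xi$ and in $\zeta$, and let $V_0$ be the set of vertices incident to both.

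If $a'$ selects the same gate, with factor $\xi'$, then $\xi'\zeta$ is also an output monomial, because nothing cancels. It must have the form (\ref{e:assign}). So $\xi'$ involves the same edges as $\xi$, and $a'$ agrees with $a$ on $V_0$. The gate is therefore selected by a fraction at most $N^{-|V_0|}$ of the assignments.

It remains to bound $|V_0|$. Let $V_j$ be the set of vertices whose three edges lie in $E_j$. Both $E_1$ and $E_2$ have at least $m/3$ edges, so by symmetry we may assume $|V_1|\le|V_2|$. Edges leaving $V_1$ end in $V_0$, whence $3|V_0|\ge h_0|V_1|$. Counting the ends of the edges of $E_1$ gives $3(|V_0|+|V_1|)\ge2m/3$. Thus $|V_0|=\Omega(m)$, and the circuit has $N^{\Omega(m)}$ gates. This establishes our last result.

\begin{theorem}\label{t:mono}
There are constants $c>0$ and $g_0$ such that, for $g\ge g_0$ and $n$ large enough in terms of $g$, the smallest circuit generating genus $g$ has between $n^{cg}$ and $f(g)\,n^{12g}$ gates.
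\end{theorem}

\section{Conclusion and perspectives}

Unless $\mathrm{FPT}=\mathrm{W[1]}$, the exponent of exact folding must grow with the genus. This is so even for base pair maximization, which is easy both without crossings and with unrestricted crossings. The additive error $\varepsilon n$ of Theorem~\ref{t:upper} cannot be lowered to $n^{1-\varepsilon}$ at a fixed exponent.

Some points are not settled here. The ETH bound of Theorem~\ref{t:hard} misses the exponent $O(g)$ by a factor $\log g$. This gap is inherited from Proposition~\ref{p:marx}, and any improvement for sparse constraint problems, in either direction, carries over to folding. The constant $c$ of Theorem~\ref{t:mono} is small, and the theorem says nothing about the best exponent in genus 1 or 2.

Our models leave out the favourable terms for dangling ends and terminal mismatches found in full thermodynamic tables. Including them requires an analogue of the bound (\ref{e:no}). It would also be of interest to treat the genus $g$ partition function at a fixed temperature, with unpaired letters allowed, where entropy competes with the gap used above. Finally, the words (\ref{e:word}) are very special, and the complexity of the problem on random words is a separate question.

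\end{document}
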